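# Aggregation without continuity, completeness or independence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what the Pareto principle and statewise dominance require of a social preorder about which nothing else is assumed. Individuals have preferences over acts with personal outcomes, and need not maximize expected utility. Under mild regularity conditions on one individual's preferences, if society ever trades off her interests at a finite, nonzero price, then she maximizes subjective expected utility. The rest of the population may be infinite, with incomplete and discontinuous values. For finite populations with common null events and a shared randomizing device, we then find all the admissible social preorders. With real-valued outcomes, they are the intersections of lexicographic hierarchies in which each level is either one individual or a weighted sum of the expected utilities of individuals with a common prior. For infinite populations we obtain a corresponding classification up to closure, with ultrafilter limits in place of individuals and integrals in place of sums.

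## 1 Introduction

A society may be unable to say exactly how one person's loss compares with another's gain. It may treat some interests as infinitely more important than others. And neither it nor its members need accept the independence axiom of expected utility theory. Each possibility challenges a premise of the aggregation theorem of Harsanyi (1955). Each might also offer an escape from the impossibility theorems that arise when individuals have different beliefs (Mongin, 1995).

Two lines of work have examined these premises. McCarthy, Mikkola and Thomas (2019) drop completeness and continuity, and allow infinite populations. But they retain independence, or a convexity assumption that does its work, and they aggregate beliefs separately from values. Mongin and Pivato (2015) and Zuber (2016), among others, replace independence by dominance. But they retain a complete and continuous social order.

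These approaches do not combine in any obvious way. The first starts from a linear structure. The second constructs one from social indifference curves, and an incomplete preorder need not have any. It would thus be natural to expect many new possibilities once all three axioms are dropped. Society might, for example, balance the interests of ambiguity averse individuals roughly, accepting a small loss to one for a large gain to another and suspending judgment in close cases.

We show that it cannot. Section 2 presents three theorems in which the social relation is assumed only to be a preorder satisfying Pareto and statewise dominance. The first derives expected utility for an individual from a single social trade-off. The second classifies the social preorders for finite populations, and in particular derives the linear structure. The third treats infinite populations.

Section 3 gives two applications. When no two individuals are Bayesians with the same prior, only intersections of serial dictatorships remain. When society is anonymous and strongly Paretian, expected utility, a common prior and utilitarianism all follow. Section 4 discusses related literature. We note now that the last step towards expected utility uses the bisymmetry theorem of Aczél (1948); the main work is to extract his equation from one-sided social comparisons. Proofs are in section 5.

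## 2 Main results

### 2.1 Individuals

Fix a set $S$ of states with an algebra of events. An *act* with values in a set $Y$ is a function $S\to Y$ that is constant on the cells of some finite partition into events. We identify elements of $Y$ with constant acts, and write $fAg$ for the act equal to $f$ on $A$ and to $g$ elsewhere.

An individual $i$ has a partially ordered set $X_i$ of personal outcomes, in which equally good outcomes have been identified. Each $X_i$-valued act $f$ has a *certainty equivalent* $c_i(f)\in X_i$, with $c_i(x)=x$ for constants. Her preorder is given by $f\succsim_i g\iff c_i(f)\ge c_i(g)$. Two kinds of individual will be important.

Say that $i$ is *regular* if $X_i$ is an open real interval and the following hold.

- **R1** If $f\ge g$ in every state, then $c_i(f)\ge c_i(g)$, and strictly so if $f>g$ in every state.
- **R2** For each finite partition, $c_i$ is continuous on the acts that are constant on its cells.
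- **R3** For some event $E$, $c_i(xEy)$ is strictly increasing in both $x$ and $y$.

No independence condition is involved. Rank-dependent, maxmin expected utility and smooth ambiguity preferences are regular under their usual continuity and monotonicity assumptions, provided they satisfy R3.

Say that $i$ is *Bayesian* if her outcomes can be relabelled by an order isomorphism $u_i$, her *utility function*, so that $X_i$ becomes a convex, algebraically open subset of a partially ordered vector space $V_i$ and
$$c_i(f)=\int f\,dp_i$$
for a finitely additive probability $p_i$, her *prior*. (A set is algebraically open if it meets every line in an open subset of that line.) Since $V_i$ is arbitrary, a Bayesian may have incomplete and discontinuous values. A regular Bayesian has a continuous, strictly increasing, real utility function, by Lemma 11 below.

### 2.2 Framework and axioms

Let $\mathbb I$ be a nonempty, possibly infinite, population, and let $X=\prod_{i\in\mathbb I}X_i$. An $X$-valued act $f$ has components $f_i$, and we put $c(f)=(c_i(f_i))_{i\in\mathbb I}$. Society has a preorder $\succsim_0$, that is, a reflexive and transitive relation, on these acts. We consider two axioms.

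- **P** If $f_i\succsim_i g_i$ for all $i\in\mathbb I$, then $f\succsim_0 g$.
- **D** If $f(s)\succsim_0 g(s)$ for all $s\in S$, then $f\succsim_0 g$.

These are the weak-preference forms of ex ante Pareto and statewise dominance. We assume no social representation, no social beliefs and no interpersonal comparisons.

### 2.3 Results

Fix an individual $i$, and let $a,b$ be two assignments of outcomes to everyone else. Define
$$F_{ab}=\{(x,y)\in X_i\times X_i:(y,b)\succsim_0(x,a)\}.$$
This records the changes for $i$, from $x$ to $y$, that society accepts along with the change from $a$ to $b$ for the others.

**Theorem 1.** *Assume P and D. Let $i$ be regular, and let $a,b$ be arbitrary.*

*(a) If $i$ is not Bayesian, then $F_{ab}$ is one of the four sets*
$$\varnothing,\qquad\{(x,y):y>x\},\qquad\{(x,y):y\ge x\},\qquad X_i\times X_i.$$

*(b) If $i$ is Bayesian, then for some $k\in[-\infty,\infty]$, $F_{ab}$ is defined either by $u_i(y)-u_i(x)>k$ or by $u_i(y)-u_i(x)\ge k$.*

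Suppose, then, that $i$ departs from expected utility in any way. If society would impose some loss on her for the sake of a given change for the others, it must be willing to impose every loss. If it would accept that change for the sake of some gain to her, it must accept it for every gain, however small. Two states suffice for this conclusion, and nothing is assumed about the others beyond their having certainty equivalents.

The idea of the proof is that the change from $a$ to $b$ can be made one event at a time. Between stages, P lets us replace $i$'s prospect by any other that she finds equally good, so each stage can be paid for wherever it is cheapest. By transitivity, the combined payments cannot undercut the price of the whole change. We show that this is possible only for an expected utility maximizer.

Now suppose that $\mathbb I$ is finite and that each individual is regular or Bayesian. Label the outcomes of Bayesians by their utilities. For the others, relabel so that $X_i=V_i=\mathbb R$. Put $V_{\mathbb I}=\prod_iV_i$, with the product order.

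Divide the population into *blocks*: two Bayesians are in the same block when they have the same prior, and each non-Bayesian forms a block alone. A subset of $V_{\mathbb I}$ is *block homogeneous* if it is preserved when the coordinates of each block are multiplied by a positive number, chosen separately for each block. A *hierarchy* ranks acts lexicographically by
$$\big(\ell_1(c(f)),\dots,\ell_m(c(f))\big),$$
where $m\ge0$ and each $\ell_j$ is a linear functional involving only one block. Each level of a hierarchy thus consults one individual, or a linear combination of the expected utilities of people with a common prior.

Call an event $A$ *null* for a Bayesian if $p_i(A)=0$, and *essential* otherwise. For a regular individual, call it null if $c_i(f)$ never depends on the values of $f$ on $A$, and essential if $c_i(xAf)$ is always strictly increasing in $x$. We use two conditions on events.

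- **N** Each event is null for everyone or essential for everyone.
- **L** For each $\alpha\in(0,1)$, some essential event has probability $\alpha$ for every Bayesian.

Condition L provides a shared lottery. Given N, it follows from Lyapunov's convexity theorem when the priors are countably additive and nonatomic on a $\sigma$-algebra.

**Theorem 2.** *Suppose that $\mathbb I$ is finite, each individual is regular or Bayesian, and N and L hold. The following are equivalent.*

*(a) P and D hold.*

*(b) There is a block homogeneous convex cone $K\subset V_{\mathbb I}$, containing every $v\ge0$, such that*
$$f\succsim_0g\iff c(f)-c(g)\in K.$$

*If $V_{\mathbb I}$ is finite dimensional, as when everyone is regular, these are also equivalent to:*

*(c) $\succsim_0$ is the intersection of a family of hierarchies that satisfy P.*

*In that case, if $\succsim_0$ is complete, one hierarchy suffices.*

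In (b), the cone $K$ partially orders $V_{\mathbb I}/(K\cap-K)$, and the quotient map is positive. So society is represented by a positive linear transformation of the individual representations. This is the form obtained by McCarthy, Mikkola and Thomas (2019, Theorem 6(b)), but here no social representation was assumed. With one block of Bayesians, the theorem is a version of Harsanyi's. With several blocks, it says exactly what survives the impossibility theorems: the relative scale of the stakes in different blocks never matters.

For infinite populations, take $X_i=\mathbb R$ and restrict $X$ to the bounded profiles. Let $T$ be the compact space of ultrafilters on $\mathbb I$, which contains $\mathbb I$ as a dense subset. Writing $x(t)=\lim_t x_i$ identifies $X$ with $C(T)$. Each $t\in T$ can be regarded as an individual, with
$$c_t(f)=\lim_t c_i(f)$$
for real-valued acts $f$. Call the population *uniformly regular* if every $c_t$ is regular, with the same event $E$ in R3. This holds if there are finitely many regular types sharing such an event. It also holds if $2\le|S|<\infty$ and the difference quotients of the $c_i$ in each state lie in a fixed compact subset of $(0,\infty)$.

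For Bayesian $t$, normalize $u_t(0)=0$ and $u_t(1)=1$. A *criterion* is a function $X\to\mathbb R$ of one of the forms
$$W(x)=x(t),\qquad\qquad W(x)=\int u_t(x(t))\,d\mu(t).$$
In the first, $t\in T$. In the second, $\mu$ is a regular Borel probability measure on $T$ whose support consists of Bayesians with one and the same prior. The integrand is continuous, by Lemma 13.

**Theorem 3.** *Suppose that the population is uniformly regular and that outcomes are bounded profiles.*

*(a) If P and D hold, there is a set $\mathcal W$ of criteria such that, for all acts $f,g$,*
$$c(f)+\varepsilon\succsim_0g\ \text{ for all }\varepsilon>0\iff W(c(f))\ge W(c(g))\ \text{ for all }W\in\mathcal W.$$
*If $\succsim_0$ is complete, $\mathcal W$ can be taken to have at most one member.*

*(b) For any set $\mathcal W$ of criteria, the right-hand side defines a preorder satisfying P and D.*

Here $\varepsilon$ is added to everyone's outcome. So the theorem determines every admissible preorder up to arbitrarily small uniform improvements. It exactly characterizes those whose restriction to $X$ is closed under uniform convergence. Neither N nor L is needed.

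**Example 4.** The limit individuals cannot be omitted. Let $\mathbb I=\{3,4,\dots\}$, let there be two states, and put
$$c_i(f)=(\tfrac12+\tfrac1i)\min f+(\tfrac12-\tfrac1i)\max f.$$
No member of $\mathbb I$ is Bayesian, but every nonprincipal $t$ is, with the uniform prior. Ranking acts by a Banach limit of $(c_i(f_i))_i$ satisfies P and D, and trades off the even against the odd individuals.

#### 2.3.1 Domain assumptions

The product domain is a richness assumption: one person's prospect can be varied while the others' are fixed. Three examples show the role of other assumptions. Each has two people and two states.

**Example 5.** The others in Theorem 1 must have certainty equivalents. Let
$$c_1(x,y)=\tfrac12(x+y)+\tfrac1{10}\sin^2\pi(x-y).$$
Individual 1 is regular. She is not Bayesian, since the bisymmetry equation (1) below fails at $(x,y,z,w)=(0,1,\frac12,\frac12)$. Let individual 2 have only the outcomes $0$ and $1$, and rank acts by their average. Ranking social acts by $c_1(f_1+f_2)$ satisfies D. It also satisfies P, since this number is $c_1(f_1)$ plus the average of $f_2$. Yet it has finite, nonzero prices.

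**Example 6.** R3 is needed. If both individuals rank acts by their worst outcome, society can use the worst outcome over people and states. Then $F_{10}=\{(x,y):x\le0,\ y\ge x\}$.

**Example 7.** L is needed for exact convexity in Theorem 2. Let both individuals rank real-valued acts by their average. The set
$$K=\{d:d_1+d_2>0\}\cup\{(q,-q):q\in\mathbb Q\}$$
is not convex, but defines a preorder satisfying P and D.

## 3 Applications

### 3.1 Disagreement

A *serial dictatorship* is given by a list of distinct individuals. It follows the first person on the list who is not indifferent, and is indifferent if there is none. The next result does not use L, so it covers finite state spaces.

**Theorem 8.** *Suppose that $\mathbb I$ is finite, everyone is regular, N holds, and no two individuals are Bayesians with the same prior. Then P and D hold if and only if $\succsim_0$ is an intersection of serial dictatorships.*

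Society can then attend only to who gains and who loses. This applies to Bayesians whose priors all differ, however slightly. It applies equally to a population who all have the same non-expected utility preferences. Allowing society to suspend judgment therefore does not make even rough comparisons of gains and losses possible. The conclusion is of the kind associated with Arrow's theorem, although only one preference profile is involved.

### 3.2 Anonymity

**Theorem 9.** *Suppose there are at least two individuals, possibly infinitely many, all regular with $X_i=\mathbb R$. Assume P and D. Assume also that, among constant acts, exchanging two people's outcomes is socially indifferent, and raising one person's outcome is a strict social improvement.*

*Then all individuals are Bayesians with a common prior $p$ and a common utility function $u$. Whenever $f_i=g_i$ for all but finitely many $i$,*
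$$f\succsim_0g\iff\sum_{i\in\mathbb I}\int\big(u(f_i)-u(g_i)\big)\,dp\ge0.$$

For a finite population, social completeness, continuity and independence are thus all conclusions. So is agreement among the individuals, since anonymity was imposed only under certainty.

## 4 Related literature

That aggregation over people and over states can be consistent only in the additive case goes back to Nataf (1948); see also Gorman (1968) and Aczél and Maksa (1996). Blackorby, Donaldson and Mongin (2004), Mongin and Pivato (2015) and Zuber (2016) develop the idea in social choice, and Li, Rohde and Wakker (2026) give a recent general treatment. These are the closest predecessors of our results. They work with complete, continuous social orders, in some cases on domains other than ours. Theorem 1 replaces the social order by one trade-off in an arbitrary preorder.

The conflict between Pareto and differing beliefs is studied by Seidenfeld, Kadane and Schervish (1989) and Mongin (1995). Chambers and Hayashi (2006) trace it to particular postulates of Savage. Danan, Gajdos and Tallon (2015), Danan, Gajdos, Hill and Tallon (2016) and Nakamura (2026) allow incomplete preferences, but assume representations built from expected utilities for society and for individuals. Individuals with incomplete *beliefs*, as in the last two papers, generally lack certainty equivalents, and our results do not cover them.

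Zhou (1997) extends Harsanyi's theorem to infinite populations under the full expected utility axioms. McCarthy, Mikkola and Thomas (2019) remove continuity and completeness. Their theorems apply on domains with no product structure, so ours do not subsume them. On our domain, however, Theorem 2 derives the social linearity that they assume, and treats beliefs and values together. The first kind of criterion in Theorem 3 is an invisible dictator in the sense of Kirman and Sondermann (1972).

Fleurbaey (2009), McCarthy, Mikkola and Thomas (2020), and Gustafsson, Spears and Zuber (2023) obtain utilitarian conclusions from weak rationality assumptions together with anonymity and interpersonal comparisons. Theorem 9 belongs to that line of work; Theorems 1–3 and 8 use neither assumption. For multi-profile characterizations of priority rules like those in Theorem 8, see Gevers (1979) and Andréka, Ryan and Schobbens (2002).

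Besides Aczél's theorem, the proofs borrow several devices. These are standard sequences from measurement theory (Krantz, Luce, Suppes and Tversky, 1971), an observation about nearly linear integer sequences (Graham, Lin and Lin, 1978), lexicographic separation (Hausner, 1954), and the extreme point argument of de Branges (1959).

## 5 Proofs

We use the following result (Aczél, 1948; 1966, section 6.4).

**Theorem 10 (Aczél).** *Let $\circ$ be a continuous operation on a real interval, strictly increasing in each variable, with $x\circ x=x$ and*
$$(x\circ y)\circ(z\circ w)=(x\circ z)\circ(y\circ w).\tag{1}$$
*Then $u(x\circ y)=\pi u(x)+(1-\pi)u(y)$ for some continuous, strictly increasing real function $u$ and some $\pi\in(0,1)$.*

Given an event $E$ as in R3, we write $x\circ y=c(xEy)$. Between acts, $\circ$ is applied state by state.

**Lemma 11.** *A regular $c$ is Bayesian if and only if $c(f\circ g)=c(f)\circ c(g)$ for all acts $f,g$. Its utility function can then be taken to be real, continuous and strictly increasing.*

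*Proof.* A Bayesian satisfies the identity by linearity. Conversely, taking $f=xEz$ and $g=yEw$ gives (1). After relabelling by Aczél's $u$, the identity reads $c(\pi f+(1-\pi)g)=\pi c(f)+(1-\pi)c(g)$. By R2, $c$ is affine on each partition. Since it is monotone and fixes constants, it is an expectation there. The probabilities agree under refinement, and so define a prior. ∎

Let $c$ be regular on an interval $J$. Let $B$ be any set with a map, also written $c$, from $B$-valued acts to $B$ that fixes constants. Call a preorder $\succsim$ on $J\times B$ *compatible* if

- $(y,b)\succsim(x,b)$ whenever $y\ge x$; and
- $(c(g),c(b))\succsim(c(f),c(a))$ whenever the acts satisfy $(g(s),b(s))\succsim(f(s),a(s))$ for all $s$.

**Proposition 12.** *For any compatible preorder, the sets $F_{ab}=\{(x,y):(y,b)\succsim(x,a)\}$ have the forms stated in Theorem 1.*

*Proof.* Relabel so that $J=\mathbb R$. Define the *price function*
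$$\varphi_{ab}(x)=\inf\{y:(x,y)\in F_{ab}\}\in[-\infty,\infty].$$
It is nondecreasing, $\varphi_{aa}(x)\le x$, and $(x,y)\in F_{ab}$ whenever $y>\varphi_{ab}(x)$.

*Step 1: regularity of prices.* Given $x,y,t$, solve $x\circ z=t$ for $z$, then solve $w\circ x=y\circ z$ for $w$, and put $h_{x,y}(t)=w\circ y$. Since $\circ$ is continuous and strictly increasing, the set $\Omega$ of triples $(x,y,t)$ for which this is possible is open. On it, $h$ is continuous, and strictly increasing in $t$. Every $(x,y,x)$ lies in $\Omega$, with $h_{x,y}(x)=y$. Also, $h_{x,y}(t)-t$ has the sign of $y-x$.

If $(x,y)\in F_{ab}$, compatibility gives
$$(t,a)=(x\circ z,\,a\circ a)\precsim(y\circ z,\,b\circ a)=(w\circ x,\,b\circ a)\precsim(w\circ y,\,b\circ b).$$
So on $\Omega$, writing $F=F_{ab}$ and $\varphi=\varphi_{ab}$,
$$(x,y)\in F\Rightarrow(t,h_{x,y}(t))\in F,\qquad\varphi(x)\le y\Rightarrow\varphi(t)\le h_{x,y}(t).\tag{2}$$
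The second implication follows from the first by approaching $y$ from above. It has three consequences.

First, $\varphi$ is continuous into $[-\infty,\infty]$. If $\varphi(x)<y$, then $\varphi(t)\le h_{x,y}(t)\to y$ as $t\to x$. If $t_n\to x$ and $\varphi(t_n)\le y$, then $\varphi(x)\le h_{t_n,y}(x)\to y$.

Second, $\varphi$ is *strict*, meaning that $\varphi(t)<\varphi(x)$ whenever $t<x$ and $\varphi(x)$ is finite. For $t$ near $x$, take $y=\varphi(x)$ in (2); the rest follows by monotonicity.

Third, the sign of $\varphi(x)-x$ is constant. The set $\{x:\varphi(x)\le x\}$ is closed by continuity and open by (2). The set $\{x:\varphi(x)<x\}$ is open. It is also closed: if $x_n\to x$ from within it, choose $y_n\to x$ with $\varphi(x_n)\le y_n<x_n$, and then $\varphi(x)\le h_{x_n,y_n}(x)<x$ for large $n$.

By this continuity and R2, transitivity and compatibility pass to prices. For real $y$ and real-valued acts $f,g$,
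$$\varphi_{ab}(x)\le y\ \Rightarrow\ \varphi_{ae}(x)\le\varphi_{be}(y),\tag{3}$$
$$\varphi_{a(s)b(s)}(f(s))\le g(s)\text{ for all }s\ \Rightarrow\ \varphi_{c(a)c(b)}(c(f))\le c(g).\tag{4}$$

If $\varphi$ is nowhere finite, it is constant, and $F$ is empty or everything. If $\varphi$ is the identity, then (2) shows that $\{x:(x,x)\in F\}$ is open and closed, so $F$ is $\{y>x\}$ or $\{y\ge x\}$.

Suppose next that $J$ can be relabelled so that $x\circ y=\pi x+(1-\pi)y$. Then $h_{x,y}(t)=t+y-x$. By (2), for each $d$ the set $\{x:(x,x+d)\in F\}$ is open and closed in the interval $J\cap(J-d)$. So membership in $F$ depends only on $y-x$. This proves (b).

For (a), it remains to show that $c$ is Bayesian if some $\varphi=\varphi_{ab}$ has no fixed point and is finite on a nonempty set $G$. Take $G=\{x:\varphi(x)\in\mathbb R\}$, which is an open interval.

*Step 2: equalities on a grid.* Put
$$\lambda=\max(\varphi_{a,\,b\circ a},\ \varphi_{a\circ b,\,b}),\qquad\rho=\max(\varphi_{b\circ a,\,b},\ \varphi_{a,\,a\circ b}).$$
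These price the change from $a$ to $b$ on $E$ and off $E$, respectively. Both are nondecreasing and strict. Write $x'=\varphi(x)$. For $x,z\in G$, (4) gives
$$\lambda(x\circ z)\le x'\circ z,\qquad\rho(x'\circ z)\le x'\circ z',\tag{5}$$
$$\rho(x\circ z)\le x\circ z',\qquad\lambda(x\circ z')\le x'\circ z'.\tag{6}$$
By (3), $\lambda(t)\le y$ implies $\varphi(t)\le\rho(y)$, and $\rho(t)\le y$ implies $\varphi(t)\le\lambda(y)$.

Call $(x,z)$ *tight* if $\varphi(x\circ z)=x'\circ z'$. For a tight pair, all four inequalities in (5) and (6) are equalities. Indeed, if $y$ is real and $\lambda(x\circ z)\le y\le x'\circ z$, then
$$x'\circ z'\le\rho(y)\le\rho(x'\circ z)\le x'\circ z',$$
and strictness forces $y=x'\circ z$. This deals with (5), and (6) is symmetric.

Every pair $(x,x)$ is tight, so $\rho\lambda=\lambda\rho=\varphi$ on $G$. Since $x\circ z\in G$, it follows that equality throughout (5), or throughout (6), makes $(x,z)$ tight. We also record that the argument just given, with $\varphi_{a,b\circ a}$ and $\varphi_{b\circ a,b}$ in place of $\lambda$ and $\rho$, yields
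$$\varphi_{a,\,b\circ a}(x)=\varphi(x)\circ x\qquad(x\in G).\tag{7}$$

A *grid* is a sequence $x_0,\dots,x_n$ with $x_k\in G$ and $x_{k+1}=\varphi(x_k)$ for $k<n$. We claim that $(x_k,x_l)$ is tight for all $k,l<n$, by induction on $|k-l|$. If $k>l$, the two inequalities (6) for this pair occur among the inequalities (5) for $(x_{k-1},x_l)$ and $(x_k,x_{l+1})$. So they are equalities, and the pair is tight. The case $k<l$ is symmetric.

Write $[k,l]=x_k\circ x_l$. We have shown that $\lambda([k,l])=[k+1,l]$ and $\rho([k,l])=[k,l+1]$ whenever the indices lie in $\{0,\dots,n\}$. By strictness,
$$\text{the sign of }[k,l]-[k^*,l^*]\text{ depends only on }(k-k^*,\,l-l^*).\tag{8}$$
A grid is strictly monotone. Reversing its numbering preserves (8), so we may suppose $x_0<\dots<x_n$.

*Step 3: approximate linearity.* For $1\le k\le n$, define $q_k\in\{0,\dots,k-1\}$ by $x_{q_k}\le[k,0]<x_{q_k+1}$. Since $x_m=[m,m]$, (8) gives, for $l+k\le n$,
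$$x_{l+q_k}\le[l+k,l]<x_{l+q_k+1},\qquad x_{l+k-q_k-1}<[l,l+k]\le x_{l+k-q_k}.\tag{9}$$
For $k,l\ge1$ with $k+l\le n$, it also gives
$$[l+q_k,q_k]\le[k+l,0]<[l+q_k+1,q_k+1].$$
Applying (9) to the outer terms, we find
$$q_k+q_l\le q_{k+l}\le q_k+q_l+1.$$

It follows that $lq_k<k(q_l+1)$ for all $1\le k,l\le n$, by induction on $k+l$. This is clear for $k=l$. For $k>l$, use $q_k\le q_{k-l}+q_l+1$ and the pair $(k-l,l)$. For $k<l$, use $q_l\ge q_{l-k}+q_k$ and the pair $(k,l-k)$. Hence $\theta=\max_kq_k/k\in[0,1]$ satisfies $q_k\le\theta k\le q_k+1$ for every $k$.

Let $\nu:[x_0,x_n]\to[0,n]$ be piecewise linear with $\nu(x_k)=k$. By (9), $\nu([k,l])$ is within $1$ of $\theta k+(1-\theta)l$. Monotonicity then gives
$$|\nu(x\circ y)-\theta\nu(x)-(1-\theta)\nu(y)|\le2\qquad(x,y\in[x_0,x_n]).$$
So for arguments in $[x_0,x_n]$, the $\nu$-value of each side of (1) is within $4$ of
$$\theta^2\nu(x)+\theta(1-\theta)\big(\nu(y)+\nu(z)\big)+(1-\theta)^2\nu(w).$$
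The two sides of (1) therefore differ by at most $8\max_k(x_{k+1}-x_k)$.

*Step 4: fine grids.* Put $b_0=b$, $b_{m+1}=b_m\circ a$, and $\varphi_m=\varphi_{ab_m}$. Let $G_m$ be the open interval on which $\varphi_m$ is finite. By (7), $\varphi_{m+1}(x)=\varphi_m(x)\circ x$ on $G_m$. So the $G_m$ increase, and by constancy of sign no $\varphi_m$ has a fixed point. For $x\in\bigcup_mG_m$, the sequence $\varphi_m(x)$ is eventually finite and then moves monotonically towards $x$. Its limit $y$ satisfies $y=y\circ x$, so $y=x$.

The union is all of $\mathbb R$. Otherwise it has a finite endpoint $x^*$. Choose $x$ in the union, and $y<x^*$, both close to $x^*$. Since $\Omega$ contains a neighbourhood of $(x^*,x^*,x^*)$, (2) gives $\varphi_m(x^*)<\infty$ for large $m$. And $\varphi_m(x^*)=-\infty$ would give $\varphi_m(x)\le h_{x^*,y}(x)<x$, which fails for large $m$. Thus $x^*$ lies in some $G_m$, a contradiction.

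By Dini's theorem, $\varphi_m$ tends to the identity uniformly on compact intervals. Given such an interval and a large $m$, iterate $\varphi_m$ from the appropriate endpoint. As there is no fixed point, the iterates eventually pass the other endpoint. We obtain grids that cover the interval with arbitrarily small mesh. Steps 2 and 3, applied to $(a,b_m)$, now prove (1).

*Step 5: all events.* By Theorem 10, relabel so that $J$ is an open interval and $x\circ y=\pi x+(1-\pi)y$. By Step 1, membership in each of the sets $F$ depends only on $y-x$. In particular $\varphi(x)=x+k$ on $G$, where $0<|k|<|J|$.

Fix a partition $A_1,\dots,A_r$. Let $a_j\in B$ be the image under $c$ of the act equal to $b$ on $A_1\cup\dots\cup A_j$ and to $a$ elsewhere. Thus $a_0=a$ and $a_r=b$. Put
$$\delta_j=\inf_f\,\big[c(f+k1_{A_j})-c(f)\big],$$
taken over acts $f$ on this partition for which both arguments are $J$-valued. By (4) and translation invariance, $\varphi_{a_{j-1}a_j}(t)\le t+\gamma$ whenever $\gamma\ge\delta_j$ and $t,t+\gamma\in J$.

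We claim that $\sum_j\delta_j=k$. Passing from a constant $x$ to $x+k$ one cell at a time shows that the sum is at most $k$. Suppose it were less. By R1, each $\delta_j$ is zero or has the sign of $k$. So we could choose real $\gamma_j\ge\delta_j$ with the same property and with $-|J|<\sum_j\gamma_j<k$. For a suitable $t$, all the partial sums $t+\gamma_1+\dots+\gamma_j$ lie in $J$, as does $t$. Then (3) gives $\varphi(t)\le t+\sum_j\gamma_j$, contradicting the threshold $k$ for $F_{ab}$.

Now let $f=x+k\sum_jn_j1_{A_j}$, with integers $0\le n_j\le n$ and with $x,x+nk\in J$. Moving by single steps from $x$ to $f$, and then on to $x+nk$, gives
$$c(f)-x\ge\sum_jn_j\delta_j,\qquad x+nk-c(f)\ge\sum_j(n-n_j)\delta_j.$$
These add up to an equality, so both are equalities. On such acts, $c$ is therefore the expectation under the probability vector $(\delta_j/k)_j$.

The same argument applies to $(a,b_m)$, whose threshold is $\pi^mk$ by (7). Let $m\to\infty$ along a subsequence on which the probability vectors converge. By R2, $c$ is an expectation on all acts constant on the cells of the partition. The probabilities agree under refinement, so $c$ is Bayesian. ∎

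**Proof of Theorem 1.** By P, $f\sim_0c(f)$ for every act $f$. Hence P and D make the restriction of $\succsim_0$ to $X_i\times\prod_{j\ne i}X_j$ compatible. Apply Proposition 12. ∎

**Proof of Theorem 2.** *(b) implies (a).* P is clear. For D, suppose $f-g$ equals $d_j\in K$ on the $j$th cell of a partition on which both acts are constant. Change $g$ into $f$ one cell at a time. A null cell leaves $c$ unchanged. An essential cell changes $c$ by $d_j$ with each block multiplied by a positive number. All these changes lie in $K$, so their sum does.

*(a) implies (b).* Since $f\sim_0c(f)$, it suffices to treat constant acts. Let $K_0=\{y-x:y\succsim_0x\}$, and let $K$ be the convex cone it generates. By P and algebraic openness, $K$ contains every $v\ge0$. By Theorem 1, a social comparison is unaffected if a non-Bayesian's pair $(x_i,y_i)$ is replaced by another whose difference has the same sign.

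Suppose $y\succsim_0x$, put $d=y-x$, and let $Q\subset X$ be a polytope. For all small $\alpha>0$, the point $z=(w-\alpha x)/(1-\alpha)$ lies in $X$ for each vertex $w$ of $Q$, and hence for each $w\in Q$. Let $A$ be the event that L gives for $\alpha$. By D, $c(yAz)\succsim_0c(xAz)$. The Bayesian coordinates here are those of $w+\alpha d$ and $w$. The remaining differences have the signs of the $d_i$. So
$$w+\alpha d\succsim_0w\qquad\text{for all }w\in Q\text{ and all small }\alpha>0.\tag{10}$$

Now suppose $x,y\in X$ and $y-x=\sum_{j=1}^r\alpha_jd_j$, with $d_j\in K_0$ and $\alpha_j>0$. Travel from $x$ to $y$ by repeating the steps $\alpha_1d_1/n,\dots,\alpha_rd_r/n$ a total of $n$ times. For small $\eta>0$, the polytope
$$Q=[x,y]+\Big\{\sum_j\beta_jd_j:|\beta_j|\le\eta\Big\}$$
lies in $X$, and for large $n$ it contains the path. By (10), $y\succsim_0x$. Thus $K$ represents the social preorder.

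For block homogeneity, let $\Lambda$ consist of the nonnegative vectors $\lambda$, with one coordinate per block, such that $\lambda K\subset K$. It is a convex cone containing the positive constants, and it is closed under products. For any two blocks there is a $\lambda$ that distinguishes them, with $\lambda,1-\lambda\in\Lambda$:

- If one block is non-Bayesian, take $\frac13$ on that block and $\frac12$ elsewhere.
- Otherwise choose an event $A$ on which their priors differ. Take $p_i(A)$ on Bayesian blocks and $\frac12$ on the others. Both $A$ and its complement are essential, and $y\succsim_0x$ implies $c(yAx)\succsim_0x$ and $c(xAy)\succsim_0x$.

By Bernstein approximation, $g(\lambda)\in\overline\Lambda$ for every continuous $g\ge0$ on $[0,1]$. Taking products, we find that $\overline\Lambda$ contains the indicator of each block. So it is the whole nonnegative orthant. Being convex, $\Lambda$ contains the interior of that orthant.

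*(b) implies (c).* Fix $d\notin K$. Starting with $H=V_{\mathbb I}$, suppose $H$ is a direct sum of subspaces of the block spaces and contains $d$. The convex set $\{\lambda d:\lambda\text{ strictly positive}\}$ is disjoint from $K\cap H$. So some nonzero functional $\ell$ on $H$ is nonpositive on the former and nonnegative on the latter.

Letting all but one of the block multipliers tend to zero shows that each block component of $\ell$ has the same two properties. Choose a nonzero component $\ell'$, extend it to its block space, and append it to our list. If $\ell'(d)<0$, stop. Otherwise replace $H$ by $H\cap\ker\ell'$ and repeat. Since $d\neq0$, the process stops. The list is lexicographically nonnegative on $K$, so its hierarchy satisfies P, and it is negative at $d$. Intersecting over $d$ gives (c).

If $\succsim_0$ is complete, then $K\cup-K=V_{\mathbb I}$. Run the same process, choosing a fresh $d\in H\setminus K$ at each stage and always passing to $H\cap\ker\ell'$, until $H\subset K$. At each stage, $v\in H$ and $\ell'(v)>0$ imply $-v\notin K$, and hence $v\in K$. So the resulting hierarchy has cone exactly $K$.

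Finally, (c) implies (b), since the cone of a hierarchy satisfying P has the properties in (b), and these are preserved by intersections. ∎

The next two lemmas assume uniform regularity. Let $Z\subset T$ be the set of Bayesian points.

**Lemma 13.** *The set $Z$ is closed, and $t\mapsto p_t(A)$ is continuous on $Z$ for every event $A$. One can choose strictly increasing functions $u_t:\mathbb R\to\mathbb R$ for $t\notin Z$ so that $u_t(x)$ is jointly continuous on $T\times\mathbb R$.*

*Proof.* For fixed $f$, $c_t(f)$ is continuous in $t$. Squeezing between $f-\varepsilon$ and $f+\varepsilon$ shows that it is jointly continuous in $(t,f)$ on each partition. In particular, $c(f)(t)=c_t(f(t))$ for $X$-valued acts $f$. The identity in Lemma 11 is therefore a closed condition on $t$, so $Z$ is closed.

For $t\in Z$, let $\pi_t=p_t(E)\in(0,1)$. Fix $m>1$, and let $v_t$ be $u_t$ renormalized so that $v_t(-m)=0$ and $v_t(m)=1$. Any expression $w$ built from $-m$, $m$ and $\circ$ has a value $w_t$ that is continuous in $t$. Moreover, $v_t(w_t)=P_w(\pi_t)$ for a polynomial $P_w$ independent of $t$.

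These polynomials include $\pi^j$ and $(1-\pi)^k$. So strict inequalities between $\pi_t^j$ and $(1-\pi_t)^k$ define open subsets of $Z$. Thus $\log\pi_t/\log(1-\pi_t)$ is continuous, and hence so is $\pi_t$.

For each $t$, the numbers $P_w(\pi_t)$ are dense in $[0,1]$. Squeezing $x$ between two values $w_t$ shows that $v_t(x)$ is jointly continuous on $Z\times(-m,m)$. Hence $u_t(x)$ is jointly continuous on $Z\times\mathbb R$, and $p_t(A)=u_t(c_t(1_A))$ is continuous.

If $Z$ is empty, let every $u_t$ be the identity. Otherwise $Q=\{u_t:t\in Z\}$ is compact and metrizable under locally uniform convergence. Embed $Q$ in the Hilbert cube, and use Tietze's theorem to extend $t\mapsto u_t$ to a continuous map $g$ from $T$ into the cube. For $i\in\mathbb I$, let $u_i$ be a point of $Q$ nearest to $g(i)$. Then $t\mapsto\lim_tu_i$ is a continuous map $T\to Q$ that agrees with the given one on $Z$. ∎

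For $x\in X$, define $u(x)\in C(T)$ by $u(x)(t)=u_t(x(t))$. Write $\Delta(x,y)=u(y)-u(x)$.

**Lemma 14.** *Assume P and D, and let $y\succsim_0x$. Then $y'\succsim_0x'$ provided that*

*(i) $\Delta(x',y')(t)>\Delta(x,y)(t)$ for every $t\in Z$; and*

*(ii) for every $t\notin Z$, either $y'(t)>x'(t)$ or $y(t)<x(t)$.*

*Proof.* For $C\subset\mathbb I$, write $x_Ca$ for the profile equal to $x$ on $C$ and to $a$ elsewhere. We show that each ultrafilter $t$ contains a set $M$ such that
$$y_Cb\succsim_0x_Ca\ \Rightarrow\ y'_Cb\succsim_0x'_Ca\qquad\text{for all }C\subset M\text{ and }a,b\in X.\tag{11}$$
This suffices. By compactness, finitely many such sets cover $\mathbb I$. We can shrink them to a partition and make the replacement on one cell at a time.

Suppose instead that, for some $t$, every $M\in t$ has a counterexample $C(M),a^*_M,b^*_M$ to (11). Let $B$ be the set of all families $(a_M)_{M\in t}$ of members of $X$, with $c$ acting coordinatewise. Say that a statement holds *eventually* if it holds for all $M\in t$ contained in some fixed member of $t$.

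Define a relation on $\mathbb R\times B$ as follows. Let $(\eta,b)\succsim(\xi,a)$ mean that for every $\tilde x\in X$ with $\tilde x(t)\le\xi$, there is $\tilde y\in X$ with $\tilde y(t)\le\eta$ such that eventually
$$\tilde y_{C(M)}b_M\succsim_0\tilde x_{C(M)}a_M.$$
This is a preorder, and it is monotone in the real coordinate.

It is also compatible with $c_t$. Suppose that $(g(s),b(s))\succsim(f(s),a(s))$ for all $s$, and that $\tilde x(t)\le c_t(f)$. Let $\varepsilon_i$ be the least nonnegative number with $c_i(f+\varepsilon_i)\ge\tilde x_i$. These numbers are bounded, and $\lim_t\varepsilon_i=0$ by R1 for $c_t$. On each cell of a common partition, apply the definition of $\succsim$ to the profile $(f(s)+\varepsilon_i)_i$. This gives an $X$-valued act $\tilde g$ with $\tilde g(s)(t)\le g(s)$. Put $\tilde y=c(\tilde g)$, so that $\tilde y(t)\le c_t(g)$. By D and P, eventually
$$\tilde y_{C(M)}c(b)_M\succsim_0\tilde x_{C(M)}c(a)_M,$$
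as required.

For every $\xi<x(t)$ we have $(y(t),b^*)\succsim(\xi,a^*)$: take $\tilde y=y$, and note that eventually $\tilde x\le x$ on $M$. Let $\xi$ be close to $x(t)$ and apply Proposition 12, using (i) or (ii). It yields some $\eta<y'(t)$ with $(\eta,b^*)\succsim(x'(t),a^*)$.

Now take $\tilde x=x'$. The resulting $\tilde y$ is eventually at most $y'$ on $M$. By P, eventually $y'_{C(M)}b^*_M\succsim_0x'_{C(M)}a^*_M$, contrary to the choice of counterexamples. ∎

**Proof of Theorem 3.** For (b), every criterion is monotone, which gives P. For D, a criterion of the first kind has $W(c(f))=c_t(f(t))$. One of the second kind, with prior $p$, has $W(c(f))=\int W(f(s))\,dp(s)$. Both expressions are monotone in the statewise values of $W$.

For (a), note that $u$ maps $X$ bijectively onto
$$U=\{v\in C(T):u(-m)\le v\le u(m)\text{ for some }m>0\}.$$
This set is open and convex, and contains every continuous function lying pointwise between two of its members. Put $\mathcal D=\{\Delta(x,y):y\succsim_0x\}$.

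Call $e\in C(T)$ *good* if $y'\succsim_0x'$ whenever $\Delta(x',y')>e$ at every point of $T$. By compactness, uniform limits of good functions are good. By Lemma 14, every member of $\mathcal D$ is good.

Let $\Lambda$ consist of the continuous $\lambda:T\to[0,1]$ such that $\lambda d$ is good for all $d\in\mathcal D$. It is uniformly closed and contains $0$ and $1$. Suppose $y\succsim_0x$, $d=\Delta(x,y)$, and $\lambda,\lambda'\in\Lambda$. For small $\varepsilon>0$ we have $u(x)+\lambda d+\varepsilon\in U$, so
$$\lambda d+\varepsilon\in\mathcal D.\tag{12}$$
Multiplying by $\lambda'$ and letting $\varepsilon\to0$ shows that $\lambda\lambda'\in\Lambda$. If $\lambda+\lambda'\le1$, the three functions
$$u(x),\qquad u(x)+\lambda d+\varepsilon,\qquad u(x)+(\lambda+\lambda')d+2\varepsilon$$
lie in $U$ and describe successive weak social improvements. So $(\lambda+\lambda')d+2\varepsilon\in\mathcal D$, and $\lambda+\lambda'\in\Lambda$.

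Next we claim:
$$\text{if }\lambda:T\to[0,1]\text{ is continuous and equals }p_t(E)\text{ on }Z,\text{ then }\lambda,1-\lambda\in\Lambda.\tag{13}$$
Indeed, $y\succsim_0x$ implies $y\circ x\succsim_0x$. The function $\Delta(x,y\circ x)$ equals $\lambda\Delta(x,y)$ on $Z$, and has the sign of $\Delta(x,y)$ everywhere. So Lemma 14 shows that $\lambda\Delta(x,y)$ is good. For $1-\lambda$, use $x\circ y$.

By Tietze's theorem, there is such a $\lambda$ with values in a compact subinterval of $(0,1)$. For $\alpha\in[0,1]$, the functions
$$\sum_{k=0}^n\Big\lfloor\alpha\tbinom nk\Big\rfloor\lambda^k(1-\lambda)^{n-k}$$
lie in $\Lambda$ and converge uniformly to $\alpha$. Hence $\Lambda$ contains all constants in $[0,1]$.

Let $\mathcal M$ be the weak* compact convex set of regular Borel probabilities on $T$ that give every member of $\mathcal D$ a nonnegative integral. We claim that
$$y+\varepsilon\succsim_0x\text{ for all }\varepsilon>0\iff\int\Delta(x,y)\,d\mu\ge0\text{ for all }\mu\in\mathcal M.\tag{14}$$
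The forward direction follows from continuity of $u$.

Conversely, the Hahn–Banach and Riesz theorems place $\Delta(x,y)$ in the closed convex cone generated by $\mathcal D$ and the nonnegative functions. So for each $\varepsilon>0$ we can write
$$\Delta(x,y+\varepsilon)=\sum_{j=1}^r\alpha_jd_j+e,$$
with $r\ge1$, $\alpha_j\ge0$, $d_j\in\mathcal D$, and $e>0$ everywhere. Travel from $u(x)$ to $u(y+\varepsilon)$ by repeating the $r$ steps $(\alpha_jd_j+e/r)/n$ a total of $n$ times. For large $n$ the path stays close to the segment between its endpoints, and so stays in $U$. Each step strictly exceeds the good function $(\alpha_j/n)d_j$. Transitivity proves (14).

By the Krein–Milman theorem, it suffices in (14) to use the extreme points of $\mathcal M$. Let $\mu$ be one. Suppose that $\lambda$ is continuous on the support of $\mu$ with values in $[0,1]$, and that both $\lambda\mu$ and $(1-\lambda)\mu$ are nonnegative on $\mathcal D$. Extremality then makes $\lambda\mu$ a multiple of $\mu$, so $\lambda$ is constant on the support.

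By (12), this applies to every $\lambda$ in (13). By Tietze's theorem, these functions separate any point outside $Z$ from any other point. So $\mu$ is a point mass or is supported in $Z$.

In the second case, the same observation applies to $\lambda(t)=p_t(A)$, for any event $A$. This is because, when $y\succsim_0x$, the functions $\Delta(x,c(yAx))$ and $\Delta(x,c(xAy))$ lie in $\mathcal D$, and on $Z$ they equal $\lambda\Delta(x,y)$ and $(1-\lambda)\Delta(x,y)$. All points of the support therefore have the same prior.

Each extreme point thus ranks outcomes as some criterion does. Since $g\sim_0c(g)$, (14) gives the required equivalence.

Finally, if $\mathcal M$ has two members, some $e\in C(T)$ has integrals of strictly opposite signs under them. A small multiple of $e$ equals some $\Delta(x,y)$, and then $x$ and $y$ are incomparable. So $\mathcal M$ has at most one member when $\succsim_0$ is complete. ∎

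**Proof of Theorem 8.** Relabel so that every $X_i=\mathbb R$. A serial dictatorship satisfies P. It satisfies D because, by N, changing an act on one cell either affects no one's certainty equivalent, or moves each in the direction of that person's change on the cell. Intersections preserve both axioms.

Conversely, assume P and D. Let $y\succsim_0x$, and suppose $y'_i-x'_i$ has the sign of $y_i-x_i$ for every $i$. We show that $y'\succsim_0x'$.

By Theorem 1, we may assume that $x_i=y_i=x'_i=y'_i$ wherever this sign is zero. Hold those coordinates fixed. The remaining population, if nonempty, is uniformly regular by N. Apply Theorem 3 to it. Each criterion ranks outcomes as a single individual does, and that individual must gain from $x$ to $y$. For small $\varepsilon>0$, every criterion therefore ranks $y'-\varepsilon$ above $x'$. Hence $y'\succsim_0x'$.

So social comparisons of outcomes depend only on signs. By transitivity, $K=\{y-x:y\succsim_0x\}$ is a convex cone, and it is invariant under positive rescaling of each coordinate. The separation argument in the proof of Theorem 2 expresses it as an intersection of hierarchies. Each level is a nonzero multiple of a coordinate not used earlier. The multiple is positive, since $K$ contains the corresponding unit vector. These hierarchies are serial dictatorships. ∎

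**Proof of Theorem 9.** Fix $i\ne j$ and the outcomes of everyone else, and write outcomes as pairs $(x_i,x_j)$. For real $a,b$ and $\varepsilon>0$,
$$(a-\varepsilon,b)\prec_0(a,b)\sim_0(b,a).$$
Taking $a<b$ excludes all four sets in Theorem 1(a), so $i$ is Bayesian. Theorem 1(b) then shows, for all $a,b$, that
$$(y,b)\succsim_0(x,a)\iff u_i(y)-u_i(x)\ge u_i(a)-u_i(b).$$
Thus society ranks these pairs by $u_i(x_i)+u_i(x_j)$. By symmetry, it also ranks them by $u_j(x_i)+u_j(x_j)$. Comparing $(m,m)$ with $(a,b)$ shows that the continuous increasing function $u_ju_i^{-1}$ preserves midpoints, and so is affine. We may therefore give everyone the same utility function $u$.

By D, the act equal to $(b,a)$ on an event $A$ and to $(a,b)$ elsewhere is indifferent to $(a,b)$. Taking certainty equivalents gives $(p_i(A)-p_j(A))(u(b)-u(a))=0$. So the priors agree.

Finally, suppose $c(f)$ and $c(g)$ differ in finitely many coordinates. Starting from $c(f)$, repeatedly transfer utility from someone above her level in $c(g)$ to someone below his, until one of them reaches that level. Each transfer is socially indifferent and preserves the total. After finitely many transfers, we reach an outcome that is Pareto comparable with $c(g)$. The sign of the total utility difference therefore determines the social comparison. ∎
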